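\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Primitive points in convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be any compact convex set in the plane with the origin in its interior, and let $E(t)$ be the error in the asymptotic formula for the number of primitive lattice points in $t\B$. We prove that $E(t)=\Omega_\pm(t^{1/2-\eps})$, with no assumption on the boundary. This covers polygons for which the count of all lattice points has only a logarithmic error. On the Riemann hypothesis we prove that $E(t)/\sqrt t$ is unbounded for every $\B$. For the disc, and for almost every translate of a smooth oval, we prove unconditionally that $E(t)=\Omega_\pm\big(\sqrt t\exp(\frac15\sqrt{\log t}/\log\log t)\big)$.
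\end{abstract}

\maketitle

\section{Introduction}

Let $\P=\{(m,n)\in\Z^2\colon\gcd(m,n)=1\}$ be the set of primitive lattice points. For a region $\A\subset\R^2$ put
\begin{equation}
E_\A(t)=\#(t\A\cap\P)-\frac6{\pi^2}\Area(\A)\,t^2 .
\end{equation}
By a \emph{convex body} we always mean a compact convex subset of $\R^2$ with the origin in its interior. We call $\A$ \emph{admissible} if it is a finite union of convex bodies. For example, a polygon is admissible if it is star-shaped with respect to every point near the origin. Admissible sets satisfy $E_\A(t)\ll t\log t$ (see \cite[Section 2]{BMNR}). This paper asks how small $E_\A(t)$ can be.

Lower bounds are known for special shapes. B\'ar\'any, Martin, Naslund and Robins \cite{BMNR} proved that $E_\A(t)=\Omega_\pm(t\sqrt{\log\log t})$ for origin-star-shaped polygons with rational vertices, extending a theorem of Montgomery \cite{Mo} on Euler's function. For ellipses centred at the origin, Nowak \cite{No} proved that $|E_\A(t)|$ is $\gg t^{1/2}$ in the mean. For smooth domains of positive curvature there is also a series of upper bounds on the Riemann hypothesis (RH); see \cite{HN,Zh,Ba}.

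In all these cases the error in counting \emph{all} lattice points is already $\Omega(t^{1/2})$. Consider instead a polygon whose sides have quadratic irrational slopes. By work going back to Hardy and Littlewood \cite{HL}, it counts all lattice points with error $O(\log t)$. Any large error for such a polygon has to be produced by the coprimality condition itself. Our main theorem says that this happens whatever the shape.

\begin{theorem}\label{thm:main}
Let $\A$ be admissible and let $\eps>0$. Then $E_\A(t)=\Omega_\pm(t^{1/2-\eps})$, and
\[
\frac1T\int_0^T|E_\A(t)|\,dt\gg T^{1/2-\eps}
\]
for all large $T$. If RH is true, both statements hold with $\eps=0$.
\end{theorem}

On RH, the exponent $\frac12$ in the mean value cannot be increased (see the end of Section~\ref{sec:poles}). Individual values, however, are always larger than $\sqrt t$ by an unbounded factor.

\begin{theorem}\label{thm:unbounded}
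Assume RH. For every convex body $\B$,
\[
\limsup_{t\to\infty}\frac{|E_\B(t)|}{\sqrt t}=\infty .
\]
\end{theorem}

The corresponding statement for $M(x)=\sum_{n\le x}\mu(n)$ is an open problem even on RH. Ingham \cite{In} derived it from the linear independence of the ordinates of the zeros. No such hypothesis is needed here.

For curved boundaries we gain more than any power of $\log t$, unconditionally.

\begin{theorem}\label{thm:curved}
If $\B$ is a disc centred at the origin, then
\[
E_\B(t)=\Omega_\pm\bigg(\sqrt t\,\exp\bigg(\frac{\sqrt{\log t}}{5\log\log t}\bigg)\bigg).
\]
If $\B_0$ is a convex body with $C^\infty$ boundary of positive curvature, the same holds for $\B=\B_0+x$, for almost every $x$ such that the origin is interior to $\B$.
\end{theorem}

By comparison, the error in Gauss's circle problem is conjectured to be at most $\sqrt t(\log t)^{1/4+o(1)}$ (see \cite{La}). We know of no earlier lower bound in the primitive circle problem that exceeds $\sqrt t$ by more than a power of $\log t$.

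Let $\|x\|=\min\{t\ge0\colon x\in t\A\}$. The Hlawka zeta function of $\A$ and its primitive version are
\[
Z(s)=\sum_{v\in\Z^2\setminus\{0\}}\|v\|^{-s},\qquad F(s)=\sum_{v\in\P}\|v\|^{-s}=\frac{Z(s)}{\zeta(s)}\qquad(\Re s>2).
\]
One expects the zeros of $\zeta$ to make $E_\A$ oscillate. The difficulty is that $Z$ might vanish at those zeros, and in general $Z$ has no Euler product or functional equation with which to exclude this. Theorem~\ref{thm:main} comes from the following result.

\begin{theorem}\label{thm:poles}
Let $\A$ be admissible. Then $Z$ continues to $\Re s>0$, with no pole other than $s=2$. For every $\eps>0$, the function $F$ has a pole at some zero $\rho$ of $\zeta$ with $\Re\rho>\frac12-\eps$.
\end{theorem}

We have not been able to remove $\eps$ from Theorem~\ref{thm:main}, or RH from Theorem~\ref{thm:unbounded}. The usual argument, that a zero off the line gives even larger oscillations, fails if $Z$ vanishes at every zero to the right of the line. We expect the following to be true.

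\begin{conjecture}
For every admissible $\A$, the function $E_\A(t)/\sqrt t$ is unbounded above and below.
\end{conjecture}

Section~\ref{sec:dual} proves a Poisson formula for the numbers $\|v\|$ that needs no smoothness. Sections~\ref{sec:poles} and~\ref{sec:unbounded} use it to prove Theorems~\ref{thm:poles}, \ref{thm:main} and~\ref{thm:unbounded}. Section~\ref{sec:curved} proves Theorem~\ref{thm:curved}. Throughout, $s=\sigma+i\tau$, $e(x)=e^{2\pi ix}$ and $E=E_\A$. The letter $v$ denotes a nonzero lattice point, and implied constants may depend on the region.

\section{Transforming the lattice sum}\label{sec:dual}

For smooth strictly convex bodies, analytic continuation and summation formulas follow from stationary phase; see \cite{Hl,DLR}. We use instead the concavity of chord lengths.

\begin{definition}
For $k\in C_c^\infty(0,\infty)$ put
\[
\tilde k(s)=\int_0^\infty k(\xi)\xi^{-s-1}\,d\xi,\qquad
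\Lambda(k)=\sum_v\int_0^\infty k(\xi)\sin(2\pi\|v\|\xi)\,\frac{d\xi}\xi .
\]
Also define
\[
D(s)=(2\pi)^{-s}\Gamma(s)\sin(\pi s/2)\,Z(s).
\]
For a convex body $\B$, let $H(v)=\max_{x\in\B}v\cdot x$. Let $A_v(\xi)$ be $|v|^{-1}$ times the length of the chord $\{x\in\B\colon v\cdot x=\xi\}$.
\end{definition}

The function $\tilde k$ is entire and decays faster than any power of $\tau$ in vertical strips. The function
\begin{equation}\label{eq:f}
f(u)=\int_0^\infty k(\xi)\sin(2\pi u\xi)\,\frac{d\xi}\xi
\end{equation}
is an odd Schwartz function, and $\int_0^\infty f(u)u^{s-1}du=(2\pi)^{-s}\Gamma(s)\sin(\pi s/2)\tilde k(s)$ for $\sigma>0$. Mellin inversion therefore gives, for $\sigma>2$,
\begin{equation}\label{eq:LambdaD}
\Lambda(k)=\frac1{2\pi i}\int_{(\sigma)}D(s)\tilde k(s)\,ds .
\end{equation}
The functional equation of $\zeta$ gives
\begin{equation}\label{eq:FD}
F(s)=2\cot(\pi s/2)\,\frac{D(s)}{\zeta(1-s)} .
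\end{equation}

The function $A_v$ is the density of the image of area on $\B$ under $x\mapsto v\cdot x$. It is concave on $[-H(-v),H(v)]$ and zero elsewhere, and $A_{-v}(\xi)=A_v(-\xi)$. So $A_v''$ is a nonpositive measure on $(-H(-v),H(v))$.

\begin{lemma}\label{lem:chords}
Let the convex body $\B$ contain the disc of radius $r$ about the origin. For every $X>0$,
\[
\sum_{|v|\ge2X/r}|A_v''|\big([-X,X]\big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the measure on $\partial\B$ that records the turning of the tangent. It has total mass $2\pi$. Use orthonormal coordinates $(p,q)$ with the $p$-axis along $v$, and write the upper and lower boundaries of $\B$ as $q=g_\pm(p)$. Then
\[
A_v'(\xi)=|v|^{-2}(g_+'-g_-')(\xi/|v|).
\]
The functions $\pm g_\pm$ are concave and uniformly bounded on $[-r,r]$, so $g_\pm'\ll1$ for $|p|\le r/2$. On this range the variation of $g_\pm'$ is therefore at most a constant times the variation of $\arctan g_\pm'$. Hence, for $|v|\ge2X/r$,
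\[
|A_v''|\big([-X,X]\big)\ll|v|^{-2}\,\kappa\{z\in\partial\B\colon|v\cdot z|\le X\}.
\]
For $z\in\partial\B$, the strip $|v\cdot z|\le X$ has width at most $2X/r$, so it contains $O_X(V)$ points $v$ with $|v|\le V$. The sum of $|v|^{-2}$ over the strip is thus $O_X(1)$, uniformly in $z$. Integrating against $\kappa$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:poisson}
For a convex body and $k\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:poisson}
\Lambda(k)=\frac1{4\pi}\sum_v\int_0^\infty A_v(\xi)k''(\xi)\,d\xi ,
\end{equation}
and the series converges absolutely. For every admissible set there is a $c_0>0$ such that the restriction of $\Lambda$ to $(0,c_0)$ is a signed measure of finite total variation.
\end{proposition}

\begin{proof}
Absolute convergence follows from Lemma~\ref{lem:chords}. With $f$ as in \eqref{eq:f}, we have $\Lambda(k)=\sum_vf(\|v\|)$, $f(0)=0$, and
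\begin{equation}\label{eq:layer}
f(\|x\|)=-\int_0^\infty f'(u)1_{u\B}(x)\,du .
\end{equation}
Since $f'(u)=2\pi\int_0^\infty k(\xi)\cos(2\pi u\xi)\,d\xi$, Fourier inversion gives
\[
\int_0^\infty f'(u)\cos(2\pi u\xi)\,du=\frac\pi2k(|\xi|),\qquad
-\int_0^\infty f'(u)u^2\cos(2\pi u\xi)\,du=\frac{k''(|\xi|)}{8\pi}.
\]
Taking $\xi=0$ shows that $f(\|x\|)$ has integral zero over $\R^2$. For $v\ne0$,
\begin{align*}
\int_{\R^2}f(\|x\|)\cos(2\pi v\cdot x)\,dx
&=-\int_0^\infty f'(u)u^2\int_\R A_v(\xi)\cos(2\pi u\xi)\,d\xi\,du\\
&=\frac1{8\pi}\int_0^\infty(A_v+A_{-v})(\xi)\,k''(\xi)\,d\xi .
\end{align*}
The even part of $f(\|x\|)$ therefore has a continuous periodization with absolutely summable Fourier coefficients. Poisson summation gives \eqref{eq:poisson}.

For a convex body the last assertion is Lemma~\ref{lem:chords} with $X=r/2$. By \eqref{eq:layer}, $\Lambda$ depends linearly on the indicator function of the region. An intersection of finitely many convex bodies is a convex body, so the general case follows by inclusion--exclusion.
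\end{proof}

Thus $\Lambda$ has only finite mass at low frequencies. The next proposition expresses this in terms of $D$: up to local averaging, $D$ does not grow as $\sigma$ decreases. Fix $\psi\ge0$ in $C_c^\infty(\frac12,1)$ with $\tilde\psi(0)=1$, and put $k_{w,X}(\xi)=\xi^w\psi(\xi/X)$.

\begin{proposition}\label{prop:D}
Let $\A$ be admissible. Then $D$ is holomorphic for $\sigma>0$ and has polynomial growth in $0<\sigma\le3$. For $0<\Re w<3$,
\begin{equation}\label{eq:Dint}
D(w)=\int_0^\infty\Lambda(k_{w,X})\,\frac{dX}X .
\end{equation}
For fixed $0<\sigma_0<\sigma_1<1$ and $N>0$,
\begin{equation}\label{eq:monotone}
|D(\sigma_0+i\tau)|\ll1+\int_\R\frac{|D(\sigma_1+i\tau')|}{(1+|\tau-\tau'|)^N}\,d\tau' .
\end{equation}
\end{proposition}

\begin{proof}
We have $\tilde k_{w,X}(s)=X^{w-s}\tilde\psi(s-w)$. By \eqref{eq:LambdaD}, for $\Re w<3$,
\begin{equation}\label{eq:D1}
D_1(w):=\int_{c_0}^\infty\Lambda(k_{w,X})\,\frac{dX}X=\frac1{2\pi i}\int_{(3)}D(s)\tilde\psi(s-w)\frac{c_0^{w-s}}{s-w}\,ds .
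\end{equation}
This function is holomorphic, and it is $O((1+|w|)^{5/2})$ for $0<\Re w\le\frac52$. By Proposition~\ref{prop:poisson}, the function $D_0(w)=\int_0^{c_0}\Lambda(k_{w,X})\,dX/X$ is holomorphic and bounded for $0<\Re w<3$.

If $2<\Re w<3$, move the line in \eqref{eq:D1} to a position between $2$ and $\Re w$. The residue is $D(w)$, and the new integral is $-D_0(w)$. Hence $D=D_0+D_1$. This gives the continuation, the growth bound and \eqref{eq:Dint}. For \eqref{eq:monotone}, take $w=\sigma_0+i\tau$ and move the line in \eqref{eq:D1} to $\sigma_1$.
\end{proof}

It follows that $Z$ is holomorphic for $\sigma>0$ apart from $s=2$, with polynomial growth as $|\tau|\to\infty$, and that \eqref{eq:LambdaD} holds for all $\sigma>0$. Put $a=6\Area(\A)/\pi^2$ and $t_0=\min_v\|v\|$. Then for $\sigma>2$,
\begin{equation}\label{eq:mellinE}
\int_{t_0}^\infty E(t)t^{-s-1}\,dt=\frac{F(s)}s-\frac{a\,t_0^{2-s}}{s-2}.
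\end{equation}
The right side is regular at every real $s>0$.

\section{Poles of $Z/\zeta$}\label{sec:poles}

Suppose that $F$ had no poles in a half-plane reaching to the left of $\sigma=\frac12$. At heights where $\zeta$ has no zeros far from the critical line, \eqref{eq:FD} shows that $F$ and $D$ are of comparable size. By \eqref{eq:monotone}, $F$ then does not grow towards the left. Since $F$ is bounded on the right, convexity forces it to be small everywhere, and this is incompatible with the number of its terms. The use of zero-density estimates to select such heights follows Balasubramanian, Ramachandra and Subbarao \cite{BRS}.

We need three standard facts about $\zeta$, whose zeros we write as $\rho=\beta+i\gamma$.

\begin{lemma}\label{lem:zeta}
Fix $0<\delta<\frac1{20}$.
\begin{enumerate}
\item[(a)] Every $s$ with $0\le\sigma\le\frac32$ and $|\tau|\ge3$ is the centre of a circle of radius at most $\delta/2$ on which $|\zeta|\ge|\tau|^{-O(1)}$.
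\item[(b)] There are $O(T^{1-4\delta/3}\log^5T)$ zeros with $\beta\ge\frac12+\delta$ and $|\gamma|\le T$.
\item[(c)] If no zero has $\beta\ge\frac12+\delta$ and $|\gamma-\tau|\le2$, then $\log|\zeta(\sigma+i\tau)|=o(\log|\tau|)$ as $|\tau|\to\infty$, uniformly for $\frac12+3\delta\le\sigma\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\log|\zeta(s')|=\sum_{|\gamma-\operatorname{Im}s'|\le1}\log|s'-\rho|+O(\log|\tau|)$ \cite[Theorem 9.6(B)]{Ti}. On the circle of radius $r$ about $s$ we have $|s'-\rho|\ge\big||s-\rho|-r\big|$. Only $O(\log|\tau|)$ zeros are involved, and averaging over $\delta/4\le r\le\delta/2$ produces a suitable radius.

Part (b) follows from Ingham's estimate $N(\sigma,T)\ll T^{3(1-\sigma)/(2-\sigma)}\log^5T$ \cite[Theorem 9.19(B)]{Ti}.

Part (c) is Littlewood's argument \cite[\S14.2]{Ti}. The Borel--Carath\'eodory inequality gives $\log\zeta\ll\log|\tau|$ on the disc of radius $\frac32-2\delta$ about $2+i\tau$. On the concentric disc of radius $\frac12$, $\log\zeta$ is bounded. Now apply the three circles theorem.
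\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
The continuation was proved above. Suppose that, for some $0<\delta<\frac1{20}$, the only pole of $F$ in $\sigma>\frac12-5\delta$ is $s=2$. Put $\sigma_0=\frac12-4\delta$ and $\sigma_1=\frac12-3\delta$. By Lemma~\ref{lem:zeta}(a) and the maximum principle, $F=Z/\zeta$ has polynomial growth in $\sigma_0\le\sigma\le3$.

Let $T$ be large. Call $\tau_0$ \emph{good} if $T^{1-\delta}\le\tau_0\le T$ and no zero has $\beta\ge\frac12+\delta$ and $|\gamma-\tau_0|\le2T^{\delta/10}$. By Lemma~\ref{lem:zeta}(b), the points of $[0,T]$ that are not good have measure $O(T^{1-\delta})$.

Fix a good $\tau_0$. All estimates below are uniform in $\tau_0$. On the lines $\sigma=\sigma_0$ and $\sigma=\sigma_1$, equation \eqref{eq:FD} and Lemma~\ref{lem:zeta}(c) give
\begin{equation}\label{eq:near}
|F(s)|=T^{o(1)}|D(s)|\qquad(|\tau-\tau_0|\le T^{\delta/10}).
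\end{equation}
By polynomial growth there is a large integer $N$, independent of $T$, such that on the same lines
\begin{equation}\label{eq:far}
|F(s)|+|D(s)|\ll(1+|\tau-\tau_0|)^N\qquad(|\tau-\tau_0|>T^{\delta/10}).
\end{equation}
Define
\[
m(\sigma)=\sup_\tau\bigg|\frac{s-2}{s+2}\,\frac{F(s)}{(s+1-i\tau_0)^N}\bigg| .
\]
The function inside the absolute value is holomorphic and bounded in $\sigma_0\le\sigma\le3$, and $m(3)\ll1$. With $\lambda=\delta/(3-\sigma_0)$, the three lines theorem gives
\begin{equation}\label{eq:three}
m(\sigma_1)\ll m(\sigma_0)^{1-\lambda}.
\end{equation}

In the other direction, \eqref{eq:near} and \eqref{eq:far} show that for all $\tau$,
\[
|D(\sigma_1+i\tau)|\le T^{o(1)}\big(1+m(\sigma_1)\big)(1+|\tau-\tau_0|)^N .
\]
By \eqref{eq:monotone} with exponent $N+2$, the same bound holds for $|D(\sigma_0+i\tau)|$. Using \eqref{eq:near} and \eqref{eq:far} again, we get $m(\sigma_0)\le T^{o(1)}(1+m(\sigma_1))$. Together with \eqref{eq:three} this yields
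\begin{equation}\label{eq:small}
m(\sigma_1)\le T^{o(1)}.
\end{equation}

Fix a nonzero function $W\ge0$ in $C_c^\infty(0,\infty)$. Put $V=T^{\delta/4}$ and
\[
P(\tau_0)=\sum_{v\in\P}W\Big(\frac V{\|v\|}\Big)\|v\|^{-i\tau_0}=\frac1{2\pi i}\int_{(3)}F(s+i\tau_0)\tilde W(s)V^s\,ds .
\]
Always $P(\tau_0)\ll V^2$. If $\tau_0$ is good, move the line to $\sigma_1$. The pole contributes $O(V^2|\tilde W(2-i\tau_0)|)=O(1)$, so \eqref{eq:small} gives $P(\tau_0)\ll T^{o(1)}V^{\sigma_1}\ll V^{1/2}$. Since $|P|$ is even,
\[
\int_{-T}^T|P(\tau)|^2\,d\tau\ll TV+T^{1-\delta}V^4\ll TV .
\]
On the other hand, the function $\max(0,1-|\tau|/T)$ has a nonnegative Fourier transform. Keeping only the diagonal terms gives
\[
\int_{-T}^T\Big(1-\frac{|\tau|}T\Big)|P(\tau)|^2\,d\tau\ge T\sum_{v\in\P}W\Big(\frac V{\|v\|}\Big)^2\gg TV^2 .
\]
This is a contradiction. Every pole of $F$ in $\sigma>0$ other than $s=2$ is a zero of $\zeta$, so the theorem follows.
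\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\beta+i\gamma$ be a pole given by Theorem~\ref{thm:poles}. Then $\gamma\ne0$, and $\beta=\frac12$ on RH. It suffices to prove both assertions with exponent $\beta$.

Suppose that $\pm E(t)\le\eta t^\beta$ for all large $t$. By \eqref{eq:mellinE} and Landau's lemma \cite[Lemma 15.1]{MV}, the integral $\int_{t_0}^\infty(\eta t^\beta\mp E(t))t^{-s-1}dt$ converges for $\sigma>\beta$. As $\sigma\downarrow\beta$, its modulus at $\sigma+i\gamma$ is at most $\eta/(\sigma-\beta)+O(1)$. For small $\eta$ this contradicts the pole at $\rho$. Hence $E(t)=\Omega_\pm(t^\beta)$.

For the mean value we use a kernel in the style of Pintz \cite{Pi}. Let $Z$ vanish to order $j\ge0$ at $\rho$, so that $\zeta$ vanishes there to order at least $j+1$. For a large integer $N$ put
\[
G(s)=\frac{(s-1)(s-2)\zeta(s)}{(s-\rho)^{j+1}(s+2)^N},\qquad g(x)=\frac1{2\pi i}\int_{(3)}G(s)x^s\,ds .
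\]
The function $G$ is holomorphic for $\sigma>-2$. Moving the line shows that $g(x)=0$ for $x\le1$ and $g(x)\ll1/x$ for $x>1$. The term $at^2$ in $E(t)$ contributes nothing to the integral below, because $G(2)=0$. Therefore
\[
\int_0^TE(t)\,g(T/t)\,\frac{dt}t=\frac1{2\pi i}\int_{(3)}\frac{F(s)G(s)}s\,T^s\,ds=cT^\rho+O(T^{\beta/2})
\]
with $c\ne0$, since the only pole of $FG$ in $\sigma>0$ is a simple one at $\rho$. The left side is $\ll T^{-1}\int_0^T|E(t)|\,dt$.
\end{proof}

\begin{remark}
For the unit disc, $Z(s)=4\zeta(s/2)L(s/2,\chi)$, where $\chi$ is the nonprincipal character modulo $4$. The functional equations and fourth moment estimates give $\int_T^{2T}|Z(\sigma+i\tau)|^2d\tau\ll T^{2-2\eps}$ uniformly for $\sigma\ge\frac12+\eps$, when $\eps>0$ is small. On RH we have $1/\zeta(s)\ll|\tau|^{\eps/2}$ in this region. So \eqref{eq:mellinE} belongs to the Hardy space of the half-plane, and Plancherel's theorem gives $\int_0^TE(t)^2dt\ll T^{2+2\eps}$. Thus on RH the exponent in the mean value in Theorem~\ref{thm:main} is best possible.
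\end{remark}

\section{Unbounded oscillations}\label{sec:unbounded}

Almost periodicity transports a singularity of a sum over zeros to large values of $t$. This principle lies behind Littlewood's theorem on $\psi(x)-x$, and Kaczorowski and Wiertelak \cite{KW} developed it for other error terms. In our setting the factor $\cot(\pi s/2)$ in \eqref{eq:FD} acts as a Hilbert transform, and it turns each atom of $\Lambda$ into a logarithmic singularity. We will see that convexity forces an atom, possibly of infinite mass, to exist.

Throughout this section we assume RH. We suppose, for a contradiction, that $\B$ is a convex body with
\begin{equation}\label{eq:hyp}
|E(t)|\le C\sqrt t\qquad(t>0).
\end{equation}

First, $\partial\B$ contains no segment of rational slope. Such a segment would lie on a line $v\cdot x=H(v)$ with $v$ primitive. For a large prime $p$, its dilate by $t=p/H(v)$ would contain $\gg p$ lattice points. Only $O(1)$ of them are multiples of $p$, and the rest are primitive. So $E$ would jump by $\gg t$, contrary to \eqref{eq:hyp}. It follows that every $A_v$ is continuous on $\R$.

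For a function $m$ on $\R$, let $\|m\|_*$ be the $L^1$ norm of $\frac1{2\pi}\int m(\tau)e^{i\tau y}d\tau$ as a function of $y$. This norm is unchanged when $\tau$ is rescaled, and $\|m\|_*\ll\|m\|_2+\|m'\|_2$.

\begin{lemma}\label{lem:reflect}
Let $G$ be holomorphic on the strip $\frac14\le\sigma\le\frac34$ and decay there faster than any power of $\tau$. Then
\[
\bigg|\frac1{2\pi i}\int_{(1/4)}\frac{F(s)}sG(s)\,ds\bigg|\le2C\,\|G(\tfrac12+i\tau)\|_* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mellinE} and \eqref{eq:hyp}, we have $F(s)/s=\int_0^\infty E(t)t^{-s-1}dt$ for $\frac12<\sigma<2$. In particular, the poles of $F(s)/s$ on the critical line are simple and their residues $a_\rho$ are bounded. Put
\[
I_\sigma(x)=\frac1{2\pi i}\int_{(\sigma)}\frac{F(s)}sG(s)e^{(s-1/2)x}\,ds,\qquad B=C\|G(\tfrac12+i\tau)\|_* .
\]
The function $I_{3/4}$ is the convolution of $e^{-y/2}E(e^y)$ with the inverse Fourier transform of $G(\frac12+i\tau)$. Hence $|I_{3/4}(x)|\le B$ for all real $x$.

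On RH, $F$ has polynomial growth on the lines $\sigma=\frac14$ and $\sigma=\frac34$, and on a sequence of horizontal segments joining them \cite[Theorems 14.2 and 9.7]{Ti}. Therefore
\[
I_{3/4}(x)-I_{1/4}(x)=\sum_\rho a_\rho G(\rho)e^{i\gamma x}=:S(x),
\]
and the series converges absolutely. Since $I_{1/4}(x)\to0$ as $x\to+\infty$, we have $\limsup_{x\to+\infty}|S(x)|\le B$. But $S$ is uniformly almost periodic, so $|S(0)|\le B$. Thus $|I_{1/4}(0)|\le2B$.
\end{proof}

\begin{definition}
For $k\in C_c^\infty(0,\infty)$ put
\[
\Lambda^\flat(k)=\sum_{n\ge1}\frac{\mu(n)}n\,\Lambda\big(\xi\mapsto k(n\xi)\big).
\]
Fix an even function $\omega\in C_c^\infty(-1,1)$ that is nonincreasing on $[0,1]$ and has $\omega(0)=1$. For $\xi>0$ and $\lambda\ge1$ put $\omega_{\xi,\lambda}(\eta)=\omega(\lambda\log(\eta/\xi))$.
\end{definition}

On RH, the partial sums of $\sum\mu(n)n^{s-1}$ converge to $1/\zeta(1-s)$ on $\sigma=\frac14$, and they are uniformly $O(|s|)$ there. This follows by partial summation from $M(x)\ll x^{5/8}$. By \eqref{eq:LambdaD} and \eqref{eq:FD},
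\begin{equation}\label{eq:flat}
\Lambda^\flat(k)=\frac1{4\pi i}\int_{(1/4)}\frac{F(s)}s\cdot s\tan(\pi s/2)\,\tilde k(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:log}
For each $\xi>0$, the integral $\int_1^T\Lambda^\flat(\omega_{\xi,\lambda})\,d\lambda/\lambda$ is bounded as $T\to\infty$.
\end{lemma}

\begin{proof}
The integral equals $\Lambda^\flat(k)$ with $k=\int_1^T\omega_{\xi,\lambda}\,d\lambda/\lambda$. Put
\[
\widehat\omega(s)=\int_\R\omega(y)e^{-sy}\,dy,\qquad b(s)=\int_0^s\widehat\omega(z)\,dz .
\]
Then $\tilde\omega_{\xi,\lambda}(s)=\xi^{-s}\lambda^{-1}\widehat\omega(s/\lambda)$, and so $s\tilde k(s)=\xi^{-s}(b(s)-b(s/T))$. By \eqref{eq:flat} and Lemma~\ref{lem:reflect}, it suffices to show that $\|m\|_*\ll1$, where
\[
m(\tau)=\tan(\pi s/2)\big(b(s)-b(s/T)\big),\qquad s=\tfrac12+i\tau .
\]

For $\pm\tau>0$, the differences $\tan(\pi s/2)\mp i$ and $b(s)\mp i\pi$ are $O((1+|\tau|)^{-2})$, and so are their derivatives. The second of these estimates uses $\int_0^\infty\widehat\omega(i\tau)\,d\tau=\pi\omega(0)=\pi$. Also $b(s/T)-b(i\tau/T)$ and its derivative are $O(T^{-1}(1+|\tau|/T)^{-2})$. Put
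\[
h(x)=-\pi-i\sgn(x)\,b(ix).
\]
This function is continuous because $b(0)=0$. Both $h$ and $h'$ lie in $L^2$, so $\|h(\tau/T)\|_*=\|h\|_*\ll1$. By the estimates above, the continuous function $m(\tau)-h(\tau/T)$ and its derivative are
\[
\ll(1+|\tau|)^{-2}+T^{-1}(1+|\tau|/T)^{-2}.
\]
Their $L^2$ norms are therefore $O(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Each $A_v$ is continuous, concave on $[0,H(v)]$, and zero beyond $H(v)$. Its one-sided derivatives at points of $(0,\infty)$ are finite, except that $A_v'(H(v)-)$ may be $-\infty$. Consider \eqref{eq:poisson} with $k=\omega_{\xi,\lambda}$. Integrate by parts in finitely many terms, and use Lemma~\ref{lem:chords} and dominated convergence for the others. We obtain
\[
\lim_{\lambda\to\infty}\Lambda(\omega_{\xi,\lambda})=\alpha(\xi):=\frac1{4\pi}\sum_v\big(A_v'(\xi+)-A_v'(\xi-)\big)\in(-\infty,+\infty].
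\]
The value $+\infty$ can occur only on the discrete set $\{H(v)\}$.

Note that $\omega_{\xi,\lambda}(n\eta)=\omega_{\xi/n,\lambda}(\eta)$. For large $N$, uniformly in $\lambda\ge1$,
\[
\sum_{n>N}\frac1n|\Lambda(\omega_{\xi/n,\lambda})|\ll|\Lambda|\big((0,3\xi/N)\big),
\]
and this tends to zero as $N\to\infty$. So, provided that $\alpha(\xi/n)$ is finite for all $n\ge2$,
\[
\lim_{\lambda\to\infty}\Lambda^\flat(\omega_{\xi,\lambda})=\sum_{n\ge1}\frac{\mu(n)}n\,\alpha(\xi/n).
\]
By Lemma~\ref{lem:log} this limit must be zero. If $\alpha$ took the value $+\infty$, the least $\xi$ at which it did so would give a contradiction. Hence $\alpha$ is finite, and the last sum vanishes for every $\xi$. Since $\Lambda$ has finite mass near $0$, we have $\sum_n|\alpha(\xi/n)|<\infty$. This justifies the M\"obius inversion
\[
\alpha(\xi)=\sum_{m\ge1}\frac1m\sum_{n\ge1}\frac{\mu(n)}n\,\alpha\Big(\frac\xi{mn}\Big)=0 .
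\]

Because $\alpha$ is finite, every $A_v'(H(v)-)$ is finite, and so $\Lambda$ is a locally finite measure on $(0,\infty)$. Because $\alpha=0$, it has no atoms. By concavity it is nonpositive away from the points $H(v)$. Hence it is nonpositive everywhere, and \eqref{eq:Dint} gives
\[
|D(\tfrac52+i\tau)|\le|D(\tfrac52)|\qquad(\tau\in\R).
\]
But $|D(\frac52+i\tau)|\asymp\tau^2|Z(\frac52+i\tau)|$ for large $\tau$, and $Z(\frac52+i\tau)$ is a nonzero almost periodic function. This contradiction shows that \eqref{eq:hyp} is false.
\end{proof}

\section{Curved boundaries}\label{sec:curved}

We now adapt the method of Montgomery \cite{Mo}, also used in \cite{BMNR}. It samples the error term on an arithmetic progression whose modulus is a product of primes congruent to $3$ modulo $4$. For a curved boundary the divisors $d$ of the modulus carry weight $d^{-1/2}$ instead of $d^{-1}$, so the gain is much larger. Chamizo and Pastor \cite{CP} found a factor of the same shape for ordinary lattice points under a parabola. The additional task here is to control the frequencies that nearly resonate with the progression.

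Let $\B$ be as in Theorem~\ref{thm:curved}; in the first case we may take the unit disc. Let $R(v)$ be the radius of curvature at the boundary point with outer normal $v$, and put $c_v=R(v)^{1/2}|v|^{-3/2}$. Hlawka's asymptotic formula \cite{Hl} states that for $u\ge1$,
\[
\int_{u\B}e(-v\cdot x)\,dx=\frac{\sqrt u}{2\pi}\Big(c_v\,e\big(\tfrac38-H(v)u\big)+c_{-v}\,e\big(H(-v)u-\tfrac38\big)\Big)+O(u^{-1/2}|v|^{-5/2}).
\]
Put $\Delta(u)=\#(u\B\cap\Z^2)-u^2\Area(\B)$. By Poisson summation,
\begin{equation}\label{eq:voronoi}
\Delta(u)=\frac{\sqrt u}\pi\sum_vc_v\cos\Big(2\pi H(v)u-\frac{3\pi}4\Big)+O(u^{-1/2}),
\end{equation}
in the sense that the series may be integrated term by term against smooth compactly supported functions. M\"obius inversion gives $E(t)=\sum_{d\ge1}\mu(d)(\Delta(t/d)-1)$.

\begin{definition}
Let $v_0=(1,0)$ and $h=H(v_0)$. For the disc, let $\mathcal R$ be the set of $v$ with $|v|\in\Z$, and put $\nu(m)=r_2(m^2)/4$, where $r_2$ counts representations as a sum of two squares. For a translate of $\B_0$, let $\mathcal R=\{mv_0\colon m\ge1\}$ and $\nu(m)=1$.

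For a large power $U$ of $2$, put
\[
Y=U^{3/5},\qquad y=\tfrac1{16}\log U,\qquad Q=\prod_{\substack{p\le y\\p\equiv3\ (\mathrm{mod}\ 4)}}p .
\]
\end{definition}

In both cases $H(v)/h$ is an integer on $\mathcal R$. The sum of $c_v$ over those $v\in\mathcal R$ with $H(v)=mh$ is a fixed positive constant times $\nu(m)m^{-3/2}$. The function $\nu$ is multiplicative, $\nu(m)\ll m^\eps$, and $\nu(p^a)=1$ unless $p\equiv1\pmod4$. Also $Q=U^{1/32+o(1)}\le U^{1/30}$.

\begin{lemma}\label{lem:near}
For the disc, and for almost every translate of $\B_0$, all large $U$ satisfy
\[
\sum_{1\le j<Q^2}\ \sum_{d\le Y}d^{-1/2}\sum_{\substack{v\notin\mathcal R\\|H(v)/d-hj/Q|\le U^{-0.99}}}|v|^{-3/2}\le1 .
\]
\end{lemma}

\begin{proof}
For the disc, put $\xi=j/Q$ and $n=|v|^2$. Since $n$ is not a square,
\[
Q^{-2}\le|n-d^2\xi^2|\le3d^2\xi\,U^{-0.99}.
\]
Hence $d\gg U^{0.44}$. For each $d$ there are $O(1+d^2\xi U^{-0.99})$ possible values of $n$. Each has $n\asymp d^2\xi^2$ and $r_2(n)\ll U^{0.01}$. As $Q^{-1}\le\xi\le Q$, the whole sum is
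\[
\ll Q^{7/2}U^{0.01}\big(U^{-0.44}+YU^{-0.99}\big)\ll U^{-1/4}.
\]

For translates, let $x$ range over a compact set on which the origin stays interior to $\B_0+x$. The condition in the inner sum forces $|v|\gg d/Q$. The quantity $H(v)/d-hj/Q$ is an affine function of $x$ with gradient $v/d-jv_0/Q$. For $v=(v_1,v_2)\notin\mathcal R$, this gradient has length at least $\max(1,|v_2|)/d$. So the integral of the whole sum with respect to $x$ is
\[
\ll Q^2\sum_{d\le Y}d^{-1/2}\sum_{|v|\gg d/Q}\frac{d\,U^{-0.99}}{|v|^{3/2}(1+|v_2|)}\ll Q^{5/2}YU^{-0.99}\log U\ll U^{-1/4}.
\]
Since $U$ runs over powers of $2$, the Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix $W\ge0$ in $C_c^\infty(1,2)$ with integral $1$. For $U\le T<2U$ put
\[
I_T(\xi)=\frac1T\int E(t)W(t/T)e(-\xi t)\,dt,\qquad b_j=\sum_{m/d=j/Q}\frac{\mu(d)\nu(m)}{d^{1/2}m^{3/2}} .
\]

\begin{lemma}\label{lem:coeff}
There is a constant $c_1>0$ such that
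\[
\sum_{1\le j<Q^2}\big|I_T(hj/Q)-c_1e(-\tfrac38)\sqrt T\,b_j\big|\ll\sqrt T .
\]
\end{lemma}

\begin{proof}
Let $\xi=hj/Q$. The terms $d>Y$ in $E(t)$ count $O(T^2/Y)$ pairs $(d,v)$ with $d\|v\|\le2T$. By partial integration, each pair contributes $O(1/T\xi)$ to $I_T(\xi)$. The corresponding area terms contribute $O(T/Y\xi)$. So the terms $d>Y$ give $O(QT^{2/5})$ in all.

For $d\le Y$ we use \eqref{eq:voronoi}. Its error terms give $O(Y^{3/2}T^{-1/2})=O(T^{2/5})$, and the constants $-1$ give $O(Q)$. With $w(\eta)=\int\sqrt x\,W(x)e(-\eta x)\,dx$, we find
\[
I_T(\xi)=\frac{\sqrt T}{2\pi}\sum_{d\le Y}\frac{\mu(d)}{\sqrt d}\sum_vc_v\sum_\pm e(\mp\tfrac38)\,w\Big(T\Big(\xi\mp\frac{H(v)}d\Big)\Big)+O(QT^{2/5}).
\]
The error terms sum over $j$ to $O(Q^3T^{2/5})=O(\sqrt T)$.

Because $w$ decays rapidly, we need only keep the upper sign and the terms with $|\xi-H(v)/d|\le U^{-0.99}$. Those with $v\notin\mathcal R$ contribute $O(\sqrt T)$ in total, by Lemma~\ref{lem:near}. If $v\in\mathcal R$ and $H(v)=mh$, then $m/d=j/Q$, since otherwise $|m/d-j/Q|\ge1/YQ$. These terms give $c_1e(-\frac38)\sqrt T$ times the part of $b_j$ with $d\le Y$. The rest of $b_j$ is $O(QY^{-1/2})$, which is acceptable after summing over $j$.
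\end{proof}

\begin{lemma}\label{lem:euler}
With $\chi$ the nonprincipal character modulo $4$,
\[
\sum_jb_j\cos\frac{\pi j}2\ll1,\qquad\Big|\sum_jb_j\chi(j)\Big|\asymp\prod_{p\mid Q}(1+p^{-1/2}),\qquad\sum_j\min\Big(1,\frac j{Q^2}\Big)|b_j|\ll1 .
\]
\end{lemma}

\begin{proof}
Each sum runs over pairs $(m,d)$ with $d\mid mQ$, and $j=mQ/d$. Since $\cos(\pi j/2)$ depends only on the power of $2$ in $j$, the first two sums are Euler products. For odd $p$, put $\epsilon_p=1$ in the first sum and $\epsilon_p=\chi(p)$ in the second. The local factor is
\[
\frac{\epsilon_p-p^{-1/2}}{1-\epsilon_pp^{-3/2}}\quad\text{if }p\mid Q,\qquad
1+(1-\epsilon_pp^{-1/2})\sum_{a\ge1}\frac{\nu(p^a)\epsilon_p^a}{p^{3a/2}}\quad\text{if }p\nmid2Q .
\]
The factors with $p\nmid2Q$ are positive and equal to $1+O(p^{-3/2})$. The factor at $2$ is bounded in the first sum and equals $\frac34$ in the second. For $p\mid Q$, the factor lies in $(0,1)$ in the first sum and equals $-(1+p^{-1/2})/(1+p^{-3/2})$ in the second. This proves the first two estimates.

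For the third, use $\min(1,j/Q^2)\le(m/dQ)^{1/4}$. The sum is then at most
\[
Q^{-1/4}\sum_m\nu(m)m^{-5/4}\sum_{d\mid mQ}1\ll1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Fix a sign $\epsilon=\pm1$. We first claim that $\epsilon I_T(0)\ge-\sqrt T$ for some arbitrarily large $T$. By \eqref{eq:mellinE}, the integral $\int_1^\infty I_T(0)T^{-s-1}dT$ continues to a function that is regular at every real $s>0$. If the claim failed, $I_T(0)$ would eventually have constant sign, and Landau's lemma would make the integral converge for all $s>0$. That is incompatible with $|I_T(0)|>\sqrt T$.

Take such a $T$, and the power $U$ of $2$ with $U\le T<2U$. For $\theta=\pm\frac14$ consider the Fej\'er kernel
\[
\phi(t)=\sum_{|j|<Q^2}\Big(1-\frac{|j|}{Q^2}\Big)e\Big(j\theta-\frac{hjt}Q\Big)\ge0 .
\]
It satisfies $T^{-1}\int W(t/T)\phi(t)\,dt=1+o(1)$. We have
\[
\cos\Big(2\pi j\theta-\frac{3\pi}4\Big)=\frac{\sgn(\theta)\chi(j)-\cos(\pi j/2)}{\sqrt2}.
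\]
Therefore Lemmas~\ref{lem:coeff} and~\ref{lem:euler} give
\[
\frac1T\int E(t)W(t/T)\phi(t)\,dt=I_T(0)+\sqrt2\,c_1\sgn(\theta)\sqrt T\sum_jb_j\chi(j)+O(\sqrt T).
\]
Choose $\theta$ so that the middle term has sign $\epsilon$. Then some $t\in[T,2T]$ satisfies
\[
\epsilon E(t)\gg\sqrt T\prod_{p\mid Q}(1+p^{-1/2}).
\]
By the prime number theorem in arithmetic progressions, the logarithm of this product is
\[
(1+o(1))\frac{\sqrt y}{\log y}=\Big(\frac14+o(1)\Big)\frac{\sqrt{\log t}}{\log\log t},
\]
and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R. C. Baker, \emph{Primitive lattice points in planar domains}, Acta Arith. 142 (2010), 267--302.

\bibitem{BRS} R. Balasubramanian, K. Ramachandra and M. V. Subbarao, \emph{On the error function in the asymptotic formula for the counting function of $k$-full numbers}, Acta Arith. 50 (1988), 107--118.

\bibitem{BMNR} I. B\'ar\'any, G. Martin, E. Naslund and S. Robins, \emph{Primitive points in rational polygons}, arXiv:1509.02201.

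\bibitem{CP} F. Chamizo and C. Pastor, \emph{Lattice points in elliptic paraboloids}, Publ. Mat. 63 (2019), 343--360.

\bibitem{DLR} N. V. Dang, M. L\'eautaud and G. Rivi\`ere, \emph{Length orthospectrum of convex bodies on flat tori}, arXiv:2207.05410.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of Diophantine approximation: the lattice points of a right-angled triangle}, Proc. London Math. Soc. (2) 20 (1921), 15--36.

\bibitem{Hl} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. 54 (1950), 1--36.

\bibitem{HN} M. N. Huxley and W. G. Nowak, \emph{Primitive lattice points in convex planar domains}, Acta Arith. 76 (1996), 271--283.

\bibitem{In} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. 64 (1942), 313--319.

\bibitem{KW} J. Kaczorowski and K. Wiertelak, \emph{$\Omega$-estimates for a class of arithmetic error terms}, Math. Proc. Cambridge Philos. Soc. 142 (2007), 385--394.

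\bibitem{La} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.

\bibitem{Mo} H. L. Montgomery, \emph{Fluctuations in the mean of Euler's phi function}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 239--245.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge University Press, 2007.

\bibitem{No} W. G. Nowak, \emph{Primitive lattice points inside an ellipse}, Czechoslovak Math. J. 55 (2005), 519--530.

\bibitem{Pi} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, I}, Acta Arith. 42 (1982), 49--55.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Zh} W. Zhai, \emph{On primitive lattice points in planar domains}, Acta Arith. 109 (2003), 1--26.

\end{thebibliography}

\end{document}
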